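# A short proof of the Ciucu–Krattenthaler factorization theorems for classical group characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciucu and Krattenthaler showed that a Schur function of shape $(M^n)$ in the variables $x_1,x_1^{-1},\dots,x_n,x_n^{-1}$ is a product of two orthogonal or symplectic characters. We prove this by writing the Schur function as the determinant of a linear map which preserves even and odd functions. The two factors come from the two restrictions of the map. No determinant is evaluated, and in particular no Weyl denominator formula is used. The same method factorizes the sum of the Schur functions of shapes $(M^n)$ and $(M^{n-1})$.

## 1. Introduction

The aim of this note is to derive the factorization theorems of Ciucu and Krattenthaler [5] directly from the definitions of the characters involved. (These are collected in Section 2.) Throughout, we write

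$$\mathbf x=(x_1,\dots,x_n),\qquad -\mathbf x=(-x_1,\dots,-x_n),\qquad X=\{x_1,x_1^{-1},\dots,x_n,x_n^{-1}\}.$$

The factors of the Schur function $s_{(M^n)}(X)$ depend on the parity of $M$. For even $M$, they are two odd orthogonal characters.

**Theorem 1.** *For all integers $m,n\ge0$,*

$$s_{((2m)^n)}(X)=(-1)^{mn}\,so_{(m^n)}(\mathbf x)\,so_{(m^n)}(-\mathbf x).\tag{1.1}$$

For odd $M$, they are a symplectic and an even orthogonal character.

**Theorem 2.** *For all integers $m,n\ge0$,*

$$s_{((2m+1)^n)}(X)=sp_{(m^n)}(\mathbf x)\,o^{even}_{((m+1)^n)}(\mathbf x).\tag{1.2}$$

The proof in [5] uses Laplace expansions to reduce these formulas to an identity between sums over subsets, which is established by induction and interpolation. As reported in [3], the factorization had been noted without proof by Okada [8, Lemma 5.2]. Other proofs are now available. Ayyer and Fischer [4] gave a bijective one, which extends to skew shapes. García-García and Tierz [7] combined Jacobi–Trudi formulas with the factorization of symmetric Toeplitz determinants; see [2] for the equivalence with formulas of Trench and Elouafi for such determinants. Albion [1] lifted the identities to universal characters.

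The simplest earlier proof that we know, and the closest to ours, is due to Ayyer and Behrend [3, Section 4]. It treats the numerator and the denominator of the Schur function separately. In the numerator, the exponents are centred and the columns permuted, so that

$$\det\begin{pmatrix}A&B\\B&A\end{pmatrix}=\det(A-B)\det(A+B)$$

applies. The denominator is written as a Vandermonde product, whose factors are regrouped and matched with the product forms of the Weyl denominators. Finally, a character with half-integer index is converted into one with integer index.

We take two things from that proof: the centring of the exponents, and the symmetry $z\mapsto z^{-1}$ which underlies the block identity. The simplification comes from applying the symmetry to the quotient as a whole. The Schur function itself is the determinant of the linear map

$$z^{\pm r}\longmapsto z^{\pm(r+M/2)},\qquad r=\tfrac12,\tfrac32,\dots,n-\tfrac12,$$

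on the space of functions on $X$, and this map commutes with the symmetry. The Vandermonde product and its regrouping, the Weyl denominator formulas of types $B$, $C$ and $D$, the permutation of columns with its sign, and the characters with half-integer index then all become unnecessary. Theorem 1 is read off from the definitions, and Theorem 2 needs one additional triangular change of basis.

Section 3 contains two short lemmas, and Section 4 the proof of Theorems 1 and 2. In Section 5 we prove the remaining two theorems of [5], which concern a sum of two Schur functions. For the consequences for plane partitions and rhombus tilings, see [5, Sections 5 and 6].

## 2. Classical group characters

We use the same definitions as [5]; their representation-theoretic meaning is explained in [6, §24.2]. Characters in no variables are equal to $1$, so we may assume $n\ge1$.

The *Schur function* indexed by a partition $\lambda=(\lambda_1,\dots,\lambda_N)$, padded with zeros if necessary, is

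$$s_\lambda(z_1,\dots,z_N)=\frac{\det_{1\le h,t\le N}\big(z_h^{\lambda_t+N-t}\big)}{\det_{1\le h,t\le N}\big(z_h^{N-t}\big)}.\tag{2.1}$$

For the other characters, put

$$D^{\pm}(a)=\det_{1\le h,t\le n}\big(x_h^{a+n-t}\pm x_h^{-(a+n-t)}\big).$$

The *odd orthogonal*, *symplectic* and *even orthogonal characters* of shape $(m^n)$ are the Laurent polynomials

$$so_{(m^n)}(\mathbf x)=\frac{D^-(m+\frac12)}{D^-(\frac12)},\qquad sp_{(m^n)}(\mathbf x)=\frac{D^-(m+1)}{D^-(1)},\qquad o^{even}_{(m^n)}(\mathbf x)=\frac{2D^+(m)}{D^+(0)}.\tag{2.2}$$

(The last formula gives $o^{even}_{(0^n)}=2$, twice the trivial character. This value occurs only in the case $m=0$ of Theorem 4.)

At $-\mathbf x$, the first definition reads

$$(-1)^{mn}\,so_{(m^n)}(-\mathbf x)=\frac{D^+(m+\frac12)}{D^+(\frac12)}.\tag{2.3}$$

To see this, clear the square roots by multiplying row $h$ of both determinants by $x_h^{1/2}$. The entries become $x_h^{k+1}-x_h^{-k}$, with $k=m+n-t$ in the numerator and $k=n-t$ in the denominator. Replacing $x_h$ by $-x_h$ turns such an entry into $(-1)^{k+1}(x_h^{k+1}+x_h^{-k})$, so each of the $n$ columns contributes $(-1)^m$ to the quotient.

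## 3. Auxiliary identities

The $x_h$ are indeterminates, and all functions take values in the field $\mathbb Q(x_1^{1/2},\dots,x_n^{1/2})$. Let $f_1,\dots,f_N$ be a basis of the space of functions on a finite set $\{z_1,\dots,z_N\}$, and let $T$ be a linear map of this space to itself. If functions are written as columns of values, then the matrix $\big((Tf_t)(z_h)\big)$ is $T$ times the matrix $\big(f_t(z_h)\big)$. Hence

$$\det T=\frac{\det\big((Tf_t)(z_h)\big)}{\det\big(f_t(z_h)\big)}.\tag{3.1}$$

Let $V$ be the $2n$-dimensional space of functions on $X$. For $r\in\frac12\mathbb Z$, we denote by $z^r\in V$ the function which takes the value $x_h^{\pm r}$ at $x_h^{\pm1}$. The first lemma is a form of the known description of Schur functions by the remainders of powers of $z$ modulo a polynomial (cf. [9, Section 3]).

**Lemma 1.** *Let $\lambda=(\lambda_1,\dots,\lambda_{2n})$ be a partition, and let $c,d\in\frac12\mathbb Z$. The functions $z^{c-t}$, $1\le t\le 2n$, form a basis of $V$, and the linear map*

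$$z^{c-t}\longmapsto z^{c-t+\lambda_t-d},\qquad 1\le t\le 2n,$$

*has determinant $s_\lambda(X)$.*

*Proof.* Any $2n$ consecutive powers of $z$ are independent, since a non-zero polynomial of degree less than $2n$ cannot vanish on $X$. The two determinants in (3.1) arise from those in (2.1) by multiplying the row of each $z\in X$ by $z^{c-d-2n}$ and by $z^{c-2n}$, respectively. This changes neither determinant, because the product of the elements of $X$ is $1$. ∎

The second lemma is needed only for odd $M$.

**Lemma 2.** *We have $D^-(1)\,D^+(0)=2\,D^-(\frac12)\,D^+(\frac12)$.*

*Proof.* Multiply row $h$ of $D^-(\frac12)$ and of $D^+(0)$ by $x_h^{1/2}+x_h^{-1/2}$, for each $h$, and use

$$(z^{1/2}+z^{-1/2})(z^r\pm z^{-r})=\big(z^{r+1/2}\pm z^{-(r+1/2)}\big)+\big(z^{r-1/2}\pm z^{-(r-1/2)}\big).$$

For $t<n$, column $t$ becomes the sum of columns $t$ and $t+1$ of $D^-(1)$, respectively of $D^+(\frac12)$. The last column becomes the last column of $D^-(1)$, respectively twice that of $D^+(\frac12)$. With $W=\prod_{h=1}^n(x_h^{1/2}+x_h^{-1/2})$, this gives

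$$W\,D^-(\tfrac12)=D^-(1),\qquad W\,D^+(0)=2D^+(\tfrac12).\tag{3.2}$$

Now eliminate $W$. ∎

## 4. Proofs of Theorems 1 and 2

Call $f\in V$ *even* if $f(z^{-1})=f(z)$, and *odd* if $f(z^{-1})=-f(z)$. Then $V=V^+\oplus V^-$, where $V^+$ consists of the even and $V^-$ of the odd functions. Restriction identifies each of $V^+$ and $V^-$ with the space of all functions on $\{x_1,\dots,x_n\}$, so (3.1) applies to both.

*Proof of Theorems 1 and 2.* Let $M\ge0$ be an integer, and define $T\colon V\to V$ by

$$Tz^{r}=z^{r+M/2},\qquad Tz^{-r}=z^{-(r+M/2)},\qquad r=n-\tfrac12,\dots,\tfrac32,\tfrac12.$$

By Lemma 1 with $c=n+\frac12$ and $d=\frac M2$, we have $\det T=s_{(M^n)}(X)$. On the other hand, the $n$ functions $z^r\pm z^{-r}$ form a basis of $V^\pm$, and

$$T(z^r\pm z^{-r})=z^{r+M/2}\pm z^{-(r+M/2)}\in V^\pm.$$

Thus $\det T=\det(T|_{V^-})\det(T|_{V^+})$. By (3.1), this says that

$$s_{(M^n)}(X)=\frac{D^-(\frac{M+1}2)}{D^-(\frac12)}\cdot\frac{D^+(\frac{M+1}2)}{D^+(\frac12)}.\tag{4.1}$$

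For $M=2m$, this is (1.1), by (2.2) and (2.3). For $M=2m+1$, Lemma 2 turns the right-hand side into

$$\frac{D^-(m+1)}{D^-(1)}\cdot\frac{2D^+(m+1)}{D^+(0)},$$

which is the right-hand side of (1.2). ∎

*Remark.* Substituting $D^+(\frac12)=\frac12WD^+(0)$ in (4.1) gives Okada's uniform statement [5, (1.5)]. Moreover, the proof does not require all exponents to be moved by the same amount. The map $z^{\pm(n-t+1/2)}\mapsto z^{\pm(\mu_t+n-t+1/2)}$, $1\le t\le n$, also preserves $V^+$ and $V^-$. Lemma 1 with $d=k$ then yields the extension to the shapes $(k+\mu_1,\dots,k+\mu_n,k-\mu_n,\dots,k-\mu_1)$ due to Ayyer and Behrend [3, Theorem 1].

## 5. Further factorization theorems

We turn to the two results of [5, Section 6], whose existence was pointed out to the authors of that paper by King. Here $n\ge1$, so that the shape $(M^{n-1})$ is defined.

**Theorem 3.** *For all integers $m\ge0$ and $n\ge1$,*

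$$s_{((2m+1)^n)}(X)+s_{((2m+1)^{n-1})}(X)=(-1)^{mn}\,so_{((m+1)^n)}(\mathbf x)\,so_{(m^n)}(-\mathbf x).\tag{5.1}$$

**Theorem 4.** *For all integers $m\ge0$ and $n\ge1$,*

$$s_{((2m)^n)}(X)+s_{((2m)^{n-1})}(X)=sp_{(m^n)}(\mathbf x)\,o^{even}_{(m^n)}(\mathbf x).\tag{5.2}$$

We again move the exponents away from zero by $M/2$, but now start from integer exponents. As in [3], the two summands are merged by linearity in one column.

*Proof of Theorems 3 and 4.* Apply Lemma 1, with $c=n$ and $d=\frac M2$, to the shapes $(M^n)$ and $(M^{n-1})$. The two resulting maps agree on the basis $z^{n-1},\dots,z,1,z^{-1},\dots,z^{-n}$, except that the first sends $1$ to $z^{M/2}$ and the second sends $1$ to $z^{-M/2}$. Therefore $s_{(M^n)}(X)+s_{(M^{n-1})}(X)=\det U$, where

$$Uz^r=z^{r+M/2}\quad(1\le r<n),\qquad U1=z^{M/2}+z^{-M/2},\qquad Uz^{-r}=z^{-(r+M/2)}\quad(1\le r\le n).$$

The functions $z^{n-1}+z^{1-n},\dots,z+z^{-1},1$ form a basis of $V^+$, and their images under $U$ are even. So $U$ preserves $V^+$, and by (3.1) its determinant there is $D^+(\frac M2)\big/\big(\frac12D^+(0)\big)$.

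The classes of $z^{-n},\dots,z^{-1}$ form a basis of $V/V^+$. Identify this quotient with $V^-$ by $f(z)\mapsto f(z^{-1})-f(z)$. The map induced by $U$ then sends $z^r-z^{-r}$ to $z^{r+M/2}-z^{-(r+M/2)}$ for $1\le r\le n$, so by (3.1) its determinant is $D^-(\frac M2+1)/D^-(1)$.

Since $\det U$ is the product of the determinants on $V/V^+$ and on $V^+$, we obtain

$$s_{(M^n)}(X)+s_{(M^{n-1})}(X)=\frac{D^-(\frac M2+1)}{D^-(1)}\cdot\frac{2D^+(\frac M2)}{D^+(0)}.$$

For $M=2m$, this is (5.2). For $M=2m+1$, Lemma 2 turns the right-hand side into

$$\frac{D^-(m+\frac32)}{D^-(\frac12)}\cdot\frac{D^+(m+\frac12)}{D^+(\frac12)},$$

which is the right-hand side of (5.1), by (2.2) and (2.3). ∎
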